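\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\boldsymbol{\Gamma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of the $SL(2,\mathbb C)$ Gustafson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derkachov, Manashov and Valinevich found an analog of Gustafson's first integral with gamma functions of the complex field. We give a short proof of their formula in its whole domain of absolute convergence. The ratio of the two sides is periodic in the discrete parameters, and it tends to one when these parameters are moved far apart. No residues are computed and no hypergeometric summation theorem is used.
\end{abstract}

\section{Introduction}

R.~A.~Gustafson~\cite{G94} extended Barnes' first lemma to an arbitrary number of integration variables. A version of his formula with the gamma functions of the complex field~\cite{GGR} was discovered by S.~\'E.~Derkachov, A.~N.~Manashov and P.~A.~Valinevich~\cite{DMV}, who computed a matrix element in the $SL(2,\mathbb C)$ spin magnet in two ways. Their derivation assumed the completeness of the basis of separated variables; for later work on completeness see~\cite{M23}. A direct proof was given by Derkachov and Manashov~\cite{DM}. They write the integral as a determinant and expand its entries in double series of residues. The resulting multiple series are then evaluated by Milne's $U(n)$ Gauss theorem~\cite{Milne}, and the terms are collected by a trigonometric identity from~\cite{G94}. Integrals of this kind can also be reached from the elliptic beta integrals on root systems by two successive degenerations~\cite{SS}.

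In this note we prove the formula without any of these tools. One contour shift, which crosses no poles, shows that the ratio of the two sides is periodic in the discrete parameters. The ratio can therefore be computed with these parameters far apart. There the sum-integral is a Riemann sum for an integral over the roots of a polynomial, and that integral is a product of beta functions. Beyond textbook properties of Euler's gamma function, the analysis consists of Cauchy's theorem, dominated convergence and analytic continuation.

The individual devices have a long history. Combining a recurrence with a limit is Gauss's method for ${}_2F_1(1)$. Our recurrence is a version of Heine's formula for the average characteristic polynomial, obtained in the spirit of Aomoto~\cite{Aomoto}. Difference equations of this kind were applied to $q$-analogs and elliptic analogs of the integral in~\cite{G92,RS,IN}. The limit is a version of the quasi-classical limit of~\cite[Sect.~5]{DM}, where it is used in the opposite direction, to deduce a relation for Dotsenko--Fateev integrals from the Gustafson integral. The limiting integral is known~\cite{BF,DM,FZ}, and we evaluate it by Anderson's substitution~\cite{Anderson}. What we add is the observation that, because of the periodicity, this limit loses no information and so proves the identity itself.

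Sect.~\ref{sect:prelim} fixes the notation and determines where the integral converges. Sect.~\ref{sect:proof} contains the proof. The only integral evaluation it needs is the classical one-variable beta integral, which we derive in Appendix~\ref{sect:beta} for completeness.

\section{Complex gamma function integral}\label{sect:prelim}

An \emph{index} is a pair $\alpha=(\alpha,\bar\alpha)\in\mathbb C^2$ with $\alpha-\bar\alpha\in\mathbb Z$. The bar labels the second component; complex conjugation is denoted by a star. We put
\[
[\alpha]=\alpha-\bar\alpha,\qquad \av{\alpha}=\tfrac12(\alpha+\bar\alpha),\qquad
[t]^\alpha=t^\alpha (t^*)^{\bar\alpha}=|t|^{2\av\alpha}e^{i[\alpha]\arg t}\quad (t\in\mathbb C\setminus\{0\}).
\]
A number $c$ added to an index stands for $(c,c)$. When an index is used as a number, its first component is meant. We need three special indices,
\[
\mathsf e=(1,0),\qquad \bar{\mathsf e}=(0,1),\qquad \mathsf h=\mathsf e-\bar{\mathsf e}=(1,-1).
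\]
The integration variables run over the set $\Lambda$ of indices
\[
u=\Big(\frac m2+i\nu,\,-\frac m2+i\nu\Big),\quad m\in\mathbb Z,\ \nu\in\mathbb R,
\qquad\text{with}\qquad
\int Du=\sum_{m\in\mathbb Z}\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}.
\]
On $\Lambda$ one has $\bar u=-u^*$. The function $(1+|u|)^{-r}$ is integrable over $\Lambda$ exactly when $r>2$.

\subsection{Gamma function and its asymptotics}

The gamma function of the complex field is $\G(\alpha)=\Gamma(\alpha)/\Gamma(1-\bar\alpha)$. Euler's recurrence and reflection formulas give
\begin{equation}\label{props}
\G(\alpha+\mathsf e)=\alpha\,\G(\alpha),\qquad
\G(\bar\alpha,\alpha)=(-1)^{[\alpha]}\G(\alpha,\bar\alpha),\qquad
\frac1{\G(\alpha)\G(-\alpha)}=-(-1)^{[\alpha]}\alpha\bar\alpha .
\end{equation}
By the second relation, $\G(\alpha)=\pm\Gamma(\ell+\av\alpha)/\Gamma(1+\ell-\av\alpha)$ with $\ell=|[\alpha]|/2$. Hence $\G(\alpha)$ is holomorphic in $\av\alpha$ for $\re\av\alpha>0$, and it has no zeros for $0<\re\av\alpha<1$.

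The gamma functions will appear in pairs,
\begin{equation}\label{q}
q(u|z,w)=(-1)^{[z-u]}\,\G(z-u)\,\G(w+u)
=\frac{\Gamma(u+w)}{\Gamma(u+1-z)}\,\frac{\Gamma(-\bar u+\bar z)}{\Gamma(-\bar u+1-\bar w)} .
\end{equation}
For every index $\alpha$,
\begin{equation}\label{transl}
q(u+\alpha|z,w)=q(u|z-\alpha,w+\alpha).
\end{equation}
As $|u|\to\infty$ in $\Lambda$ we have, locally uniformly in $z$ and $w$,
\begin{equation}\label{asym}
q(u|z,w)=[u]^{z+w-1}\big(1+O(1/|u|)\big).
\end{equation}
For $\re u\ge0$ this is Stirling's formula, $\Gamma(u+a)/\Gamma(u+b)=u^{a-b}(1+O(1/|u|))$, applied to the two fractions in~\eqref{q}. The case $\re u<0$ follows from $q(u|z,w)=(-1)^{[z+w]}q(-u|w,z)$. If $\re\av z>0$ and $\re\av w>0$, then $q$ has no poles on $\Lambda$, so that
\begin{equation}\label{bound}
|q(u|z,w)|\le C\,(1+|u|)^{2\re\av{z+w}-2},\qquad u\in\Lambda,
\end{equation}
again locally uniformly in $z$ and $w$.

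\subsection{The integral and its convergence}

Let $N\ge2$ and $n=N-1$. Given indices $z_1,\dots,z_N$ and $w_1,\dots,w_N$, put
\[
s_j=z_j+w_j,\qquad S=\sum_{j=1}^N s_j,\qquad \sigma_j=\re\av{s_j},\qquad \sigma=\re\av S .
\]
The two sides of the Gustafson identity are
\begin{align}
I&=\frac1{n!}\int Du_1\cdots Du_n\,
\frac{\prod_{k=1}^n\prod_{j=1}^N\G(z_j-u_k)\,\G(w_j+u_k)}{\prod_{k<l}\G(u_k-u_l)\,\G(u_l-u_k)}\,,\label{I}\\
H&=\frac{\prod_{i,j=1}^N\G(z_i+w_j)}{\G(S)}\,.\label{H}
\end{align}
We shall prove that $I=H$ in the domain
\begin{equation}\label{domain}
\re\av{z_j}>0,\quad \re\av{w_j}>0\quad(j=1,\dots,N),\qquad \sigma<1 .
\end{equation}

Write $\Delta(u)=\prod_{k<l}(u_l-u_k)$. By~\eqref{props}, the reciprocal of the denominator in~\eqref{I} equals $|\Delta(u)|^2\prod_k(-1)^{(n-1)[u_k]}$. Since $n-1\equiv N \pmod 2$, this gives
\begin{equation}\label{IQ}
I=\frac{\varepsilon}{n!}\int |\Delta(u)|^2\prod_{k=1}^n Q(u_k)\,Du_k,\qquad
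Q(u)=\prod_{j=1}^N q(u|z_j,w_j),\qquad \varepsilon=(-1)^{n\sum_j[z_j]} .
\end{equation}
We have $|Q(u)|\le C(1+|u|)^{2\sigma-2N}$ by~\eqref{bound}, and $|\Delta(u)|\le\prod_k(1+|u_k|)^{n-1}$. The integrand is therefore bounded by $C\prod_k(1+|u_k|)^{2\sigma-4}$. It follows that in the domain~\eqref{domain} the integral converges absolutely and is holomorphic in $\av{z_j},\av{w_j}$. The function $H$ is holomorphic and nonzero there, so the ratio
\[
R=I/H
\]
is holomorphic too.

The condition $\sigma<1$, implicit in~\cite{DMV} and stated in~\cite{DM}, is necessary for absolute convergence. Indeed, by~\eqref{asym}, for almost all $u_2,\dots,u_n$ the modulus of the integrand is asymptotic to a positive multiple of $|u_1|^{2\sigma-4}$.

\section{Shifts of parameters and the integral identity}\label{sect:proof}

For fixed integers $[z_j]$, $[w_j]$ the domain~\eqref{domain} is open and convex. By analytic continuation it suffices to prove that $R=1$ when $\sigma<1/2$. We assume this in Sects.~\ref{sect:period} and~\ref{sect:limit}.

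\subsection{Periodicity}\label{sect:period}

Consider the polynomial of degree $n$
\[
P(x)=\prod_{j=1}^N(x+w_j)-\prod_{j=1}^N(x-z_j)=S\,x^{n}+\dots
\]
Its leading coefficient $S=[S]/2+\av S$ is nonzero because $0<\sigma<1/2$. We claim that
\begin{equation}\label{orth}
\int Du\;\bar u^{\,r}P(u)\,Q(u)=0,\qquad r=0,\dots,n-1 .
\end{equation}
The integrand is $O(|u|^{2\sigma-3})$, so the integral converges absolutely. Put $F(u)=\bar u^{\,r}\prod_j q(u|z_j+\mathsf e,w_j)$. By~\eqref{q},
\[
F(u)=\bar u^{\,r}Q(u)\prod_j(u-z_j),\qquad F(u+\mathsf e)=\bar u^{\,r}Q(u)\prod_j(u+w_j),
\]
so the integrand in~\eqref{orth} is $F(u+\mathsf e)-F(u)$. The shift by $\mathsf e$ raises $[u]$ by $1$ and $\av u$ by $1/2$. In the strip $0\le\re\av u\le1/2$ both $\av{z_j+\mathsf e-u}$ and $\av{w_j+u}$ have positive real parts. Thus $F$ is holomorphic in $\av u$ there, and~\eqref{transl} and~\eqref{bound} give
\[
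|F(u)|\le C(1+|u|)^{r+2\sigma-N}\le C(1+|u|)^{2\sigma-2}
\]
throughout the strip, with $C$ independent of $[u]$. Let $f_m$ be the integral of $F(u)$ over the line $[u]=m$ in $\Lambda$. By Cauchy's theorem, the integral of $F(u+\mathsf e)$ over the same line is $f_{m+1}$. The left side of~\eqref{orth} is therefore the telescoping sum $\sum_m(f_{m+1}-f_m)$. It vanishes, since $f_m=O(|m|^{2\sigma-1})\to0$ as $|m|\to\infty$.

Next, $P(x)-S\prod_k(x-u_k)$ has degree less than $n$ in $x$. Lagrange interpolation at $u_1,\dots,u_n$ gives
\[
\Delta(u)\Big(P(x)-S\prod_{k=1}^n(x-u_k)\Big)=\sum_{k=1}^n(-1)^{n-k}P(u_k)\,\Delta_k\prod_{l\ne k}(x-u_l),
\]
where $\Delta_k$ is the Vandermonde product with $u_k$ omitted. Multiply this by $\Delta(u)^*\prod_lQ(u_l)$ and integrate over $\Lambda^n$. The factor $\Delta(u)^*=\Delta(-\bar u)$ has degree $n-1$ in each $\bar u_l$, and the other polynomial factor has degree at most $n$ in each $u_l$. So every term converges absolutely. By~\eqref{orth}, the $k$-th term on the right vanishes upon integration over $u_k$. Hence
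\begin{equation}\label{heine}
\frac{\varepsilon}{n!}\int |\Delta(u)|^2\prod_{k=1}^n (x-u_k)\,Q(u_k)\,Du_k=\frac{P(x)}{S}\;I .
\end{equation}

The shift $z_i\to z_i+\mathsf e$ multiplies the integrand of~\eqref{I} by $\prod_k(z_i-u_k)$, and the shift $w_i\to w_i+\mathsf e$ multiplies it by $\prod_k(w_i+u_k)$. Each raises $\sigma$ by $1/2$, so we stay in the domain~\eqref{domain}. Taking $x=z_i$ and $x=-w_i$ in~\eqref{heine}, we find that these shifts multiply $I$ by
\[
\frac1S\prod_{j=1}^N(z_i+w_j)\qquad\text{and}\qquad\frac1S\prod_{j=1}^N(z_j+w_i),
\]
respectively. By~\eqref{props}, they multiply $H$ by the same factors. Thus $R$ does not change when $\mathsf e$ is added to one of the parameters.

The same holds for $\bar{\mathsf e}$. To see this, exchange the two components of all parameters and integration variables. This preserves the measure $Du$ and, by~\eqref{props}, multiplies both $I$ and $H$ by $(-1)^{n[S]}$, so it preserves $R$.

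Finally, $\av{\mathsf h}=0$, so adding $\pm\mathsf h$ to a parameter preserves all our assumptions. Displaying only that parameter, we obtain
\begin{equation}\label{period}
R(\alpha+\mathsf h)=R(\alpha+\mathsf h+\bar{\mathsf e})=R(\alpha+\mathsf e)=R(\alpha),
\qquad \alpha\in\{z_1,\dots,z_N,w_1,\dots,w_N\}.
\end{equation}
Unlike the shifts by $\mathsf e$ and $\bar{\mathsf e}$, this shift can be repeated indefinitely without losing convergence.

\subsection{Limit of large shifts}\label{sect:limit}

For a positive integer $L$, let $I_L$ and $H_L$ be the values of $I$ and $H$ at the parameters
\[
z_j+jL\mathsf h,\qquad w_j-jL\mathsf h,\qquad j=1,\dots,N .
\]
The indices $s_j$ and the sign $\varepsilon$ do not depend on $L$, and by~\eqref{period}
\begin{equation}\label{RL}
R=I_L/H_L\qquad\text{for all }L .
\end{equation}
We show that $L^{-\kappa}I_L$ and $L^{-\kappa}H_L$ have the same nonzero limit as $L\to\infty$, where
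\[
\kappa=n\big(2\av S-N\big)=\sum_{i<j}2\av{s_i+s_j-1}.
\]

In $H_L$, the factors of~\eqref{H} labeled $(i,j)$ and $(j,i)$, with $i<j$, combine to
\[
(-1)^{[z_i+w_j]}\,q\big((j-i)L\mathsf h\,\big|\,z_i+w_j,\,z_j+w_i\big).
\]
So~\eqref{asym} gives
\begin{equation}\label{limH}
\lim_{L\to\infty}L^{-\kappa}H_L=\frac{\prod_j\G(s_j)}{\G(S)}\,\prod_{i<j}(-1)^{[z_i+w_j]}\,[j-i]^{s_i+s_j-1}\ne0 .
\end{equation}

To treat $I_L$, let $\lfloor t\rfloor\in\Lambda$ be the index whose first component is $t\in\mathbb C$ with its real part rounded down to a multiple of $1/2$. Then $\int Du\,f(u)=\pi^{-1}L^2\int d^2t\,f(\lfloor Lt\rfloor)$, where $d^2t$ is Lebesgue measure on $\mathbb C$. With $u_k=\lfloor Lt_k\rfloor$, Eqs.~\eqref{IQ} and~\eqref{transl} give the exact formula
\[
L^{-\kappa}I_L=\frac{\varepsilon}{n!}\int_{\mathbb C^n}\frac{d^{2n}t}{\pi^n}\,|\Delta(u/L)|^2
\prod_{k=1}^n\prod_{j=1}^N L^{2-2\av{s_j}}\,q(u_k-jL\mathsf h\,|\,z_j,w_j).
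\]
Here $u_k/L\to t_k$. By~\eqref{asym}, the $(k,j)$ factor tends to $[t_k-j]^{s_j-1}$ whenever $t_k\ne j$. Moreover, $|u_k-Lt_k|\le1/2$ implies
\[
1+|u_k-jL|\ge L|t_k-j|,\qquad |u_k-u_l|\le L(1+|t_k|)(1+|t_l|).
\]
By~\eqref{bound}, the integrand is therefore bounded, uniformly in $L$, by
\[
C\prod_{k=1}^n\Big((1+|t_k|)^{2n-2}\prod_{j=1}^N|t_k-j|^{2\sigma_j-2}\Big).
\]
Each bracket is integrable over $\mathbb C$, because all $\sigma_j>0$ and the bracket is $O(|t_k|^{2\sigma-4})$ at infinity. Dominated convergence yields
\begin{equation}\label{limI}
\lim_{L\to\infty}L^{-\kappa}I_L=\frac{\varepsilon}{n!}\int_{\mathbb C^n}\frac{d^{2n}t}{\pi^n}\,|\Delta(t)|^2\prod_{j=1}^N[p(j)]^{s_j-1},
\qquad p(x)=\prod_{k=1}^n(t_k-x).
\end{equation}

Following Anderson~\cite{Anderson}, we pass from the roots of $p$ to its values,
\[
y_j=\frac{p(j)}{d_j},\qquad d_j=\prod_{1\le i\le N,\ i\ne j}(i-j),\qquad j=1,\dots,N .
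\]
Comparing leading coefficients in the interpolation formula $p(x)=\sum_jy_j\prod_{i\ne j}(i-x)$ shows that $y_1+\dots+y_N=1$. Conversely, every such $y$ determines $p$, and hence its roots up to order. So the map $t\mapsto(y_1,\dots,y_n)$ covers $\mathbb C^n$ exactly $n!$ times, apart from a null set. We factor it through the coefficients of $p$ and the values $p(1),\dots,p(n)$. The first two steps have Vandermonde Jacobians, so the complex Jacobian of the map is
\[
\pm\frac{\Delta(t)\,\Delta(1,\dots,n)}{d_1\cdots d_n}=\pm\frac{\Delta(t)}{\Delta(1,\dots,N)} .
\]
The right side of~\eqref{limI} thus equals
\begin{equation}\label{dir}
\varepsilon\,\Delta(1,\dots,N)^2\prod_{j=1}^N[d_j]^{s_j-1}\;
\int_{\mathbb C^n}\frac{d^2y_1\cdots d^2y_n}{\pi^n}\prod_{j=1}^N[y_j]^{s_j-1}.
\end{equation}
We integrate over $y_n,\dots,y_1$ in turn with the beta integral (Appendix~\ref{sect:beta})
\begin{equation}\label{beta}
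\int_{\mathbb C}\frac{d^2y}{\pi}\,[y]^{\alpha-1}[c-y]^{\beta-1}=\frac{\G(\alpha)\G(\beta)}{\G(\alpha+\beta)}\,[c]^{\alpha+\beta-1},
\end{equation}
valid for $c\neq0$, $\re\av\alpha>0$, $\re\av\beta>0$ and $\re\av{\alpha+\beta}<1$. The integral in~\eqref{dir} becomes $\prod_j\G(s_j)/\G(S)$. Since $\varepsilon=\prod_{i<j}(-1)^{[z_i+z_j]}$, the factor in front of it is
\[
\prod_{i<j}(-1)^{[z_i+z_j]}\,(j-i)^2\,[j-i]^{s_i-1}[i-j]^{s_j-1}
=\prod_{i<j}(-1)^{[z_i+w_j]}\,[j-i]^{s_i+s_j-1}.
\]
Hence the limits~\eqref{limI} and~\eqref{limH} coincide.

\subsection{Gustafson integral}

Letting $L\to\infty$ in~\eqref{RL} gives $R=1$ for $\sigma<1/2$, and analytic continuation removes this restriction. \emph{The identity $I=H$ therefore holds in the whole domain~\eqref{domain}, for all integers $[z_j]$ and $[w_j]$.}

It remains to translate this into the notation of~\cite{DMV}. There $a(\alpha)=\Gamma(1-\bar\alpha)/\Gamma(\alpha)$, so that $a(1+iy)=\G(-i\bar y,-iy)$. The parameters and integration variables are
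\[
x_k=-\frac{im_k}2+\mu_k,\qquad x'_k=-\frac{im'_k}2+\mu'_k,\qquad v_j=-\frac{in_j}2+\nu_j,
\]
with integers $m_k,m'_k,n_j$, whose signs are reversed in the barred variables. Put
\[
w_k=(-i\bar x_k,-ix_k),\qquad z_k=(i\bar x'_k,ix'_k),\qquad u_j=(i\bar v_j,iv_j).
\]
The domain~\eqref{domain} becomes $\im\mu_k>0$, $\im\mu'_k<0$, $\sum_k\im(\mu_k-\mu'_k)<1$, and $I=H$ reads
\begin{multline}\label{final}
\frac1{(N-1)!}\Bigg(\prod_{j=1}^{N-1}\sum_{n_j\in\mathbb Z}\int_{-\infty}^\infty\frac{d\nu_j}{2\pi}\Bigg)
\frac{\prod_{k=1}^N\prod_{j=1}^{N-1}a(1+i(x_k-v_j))\,a(1+i(v_j-x'_k))}{\prod_{l<j}a(1+i(v_j-v_l))\,a(1+i(v_l-v_j))}\\
=\frac{\prod_{k,j=1}^Na(1+i(x_k-x'_j))}{a\big(1+i\sum_k(x_k-x'_k)\big)}\,.
\end{multline}
This is the main formula of~\cite{DMV}; for $N=1$ both sides equal one. We have proved it for all the parameters considered there for which the left side converges absolutely. For other parameters the right side gives the meromorphic continuation of the integral.

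\appendix
\section{Beta integral}\label{sect:beta}

Formula~\eqref{beta} is classical~\cite{GGR}; we recall the usual derivation by a Gaussian integral. Rescaling $y$, we may take $c=1$. Denote the integral by $B(\alpha,\beta)$ and put $\gamma=1-\alpha-\beta$. The hypotheses say that $\av\alpha$, $\av\beta$, $\av\gamma$ have positive real parts, and they ensure absolute convergence. Since $\G(\gamma)\G(1-\gamma)=(-1)^{[\gamma]}$, the claim is
\[
(-1)^{[\gamma]}B(\alpha,\beta)=\G(\alpha)\G(\beta)\G(\gamma).
\]
The substitutions $y\to1-y$ and $y\to1/y$ show that the left side is symmetric in $\alpha,\beta,\gamma$. Both sides are unchanged when the two components of every index are exchanged: use $y\to y^*$ on the left, and~\eqref{props} with $[\alpha]+[\beta]+[\gamma]=0$ on the right. Among three integers, two are both nonnegative or both nonpositive. So we may assume $[\alpha],[\beta]\ge0$.

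Then $\re\bar\alpha<1$, and
\[
[y]^{\alpha-1}=\frac{y^{[\alpha]}}{\Gamma(1-\bar\alpha)}\int_0^\infty da\;a^{-\bar\alpha}e^{-a|y|^2}.
\]
Represent $[1-y]^{\beta-1}$ in the same way with a variable $b$, and set $a=r(1-x)$, $b=rx$. The exponent becomes $-r|y-x|^2-rx(1-x)$. The Gaussian average of the polynomial $y^{[\alpha]}(1-y)^{[\beta]}$ is its value at $y=x$. Therefore
\begin{align*}
\Gamma(1-\bar\alpha)\Gamma(1-\bar\beta)\,B(\alpha,\beta)
&=\int_0^1dx\;x^{[\alpha]-\bar\beta}(1-x)^{[\beta]-\bar\alpha}\int_0^\infty dr\;r^{-\bar\alpha-\bar\beta}e^{-rx(1-x)}\\
&=\Gamma(1-\bar\alpha-\bar\beta)\,\frac{\Gamma(\alpha)\Gamma(\beta)}{\Gamma(\alpha+\beta)}\,,
\end{align*}
where all the integrals converge absolutely. This is~\eqref{beta}.

\end{document}
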